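\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\STR}{\mathrm{STR}}
\newcommand{\BTR}{\mathrm{BTR}}
\newcommand{\FSD}{\succeq_{\mathrm{FSD}}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}

\title{\bf Turning a Buyer into a Seller:\\ A Short Proof That Two Additional Traders Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a double auction with $m$ i.i.d.\ buyers and $n\le m$ i.i.d.\ sellers, in which the buyers' distribution first-order stochastically dominates the sellers'. Cai, Gupta, Jiang, Liaw, Mehta, Velegkas, Wang, and Zhao recently proved that Seller Trade Reduction ($\STR$) with two more sellers obtains, in expectation, at least the first-best gains from trade ($\OPT$) of the original market. We give a short, self-contained proof of their theorem in full generality, by showing that
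\[
\STR(m,n+2)\;\ge\;\frac{m}{m+1}\,\OPT(m+1,n+1)\;\ge\;\OPT(m,n).
\]
Both inequalities are averaging arguments in the middle market. For the first, we turn a random buyer into a seller. For the second, we delete a random buyer and a random seller. The same proof shows that $\lceil n/m\rceil+1$ additional sellers suffice for all market sizes.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a two-sided market, efficient trade is in general incompatible with incentive compatibility, individual rationality, and budget balance~\cite{MS83}. One response, following Bulow and Klemperer~\cite{BK96}, is to fix a simple mechanism that ignores the prior and ask how many additional traders make up for its inefficiency.

Babaioff, Goldner, and Gonczarowski~\cite{BGG20} brought this question to double auctions with $m$ buyers drawn i.i.d.\ from $F_B$ and $n$ sellers drawn i.i.d.\ from $F_S$. Their benchmark is the first-best gains from trade (GFT) before recruitment. Their mechanisms, Seller Trade Reduction ($\STR$) and its mirror image Buyer Trade Reduction ($\BTR$), are variants of a mechanism of McAfee~\cite{McAfee92}. They showed that one recruit is enough if $F_B=F_S$, and that polynomially many are enough if $F_B$ stochastically dominates $F_S$. In the latter setting, Cai, Liaw, Mehta, and Zhao~\cite{CLMZ24} showed that a large constant number of recruits on each side is enough. Finally, Cai, Gupta, Jiang, Liaw, Mehta, Velegkas, Wang, and Zhao~\cite{CGJ26} proved that two recruits on the smaller side suffice, and that one does not.

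\subsection{Our Results}

We give a new proof of the main theorem of~\cite{CGJ26}. Write $\STR(m,n)$ for the expected GFT of $\STR$ with $m$ buyers and $n$ sellers, and $\OPT(m,n)$ for the expected first-best GFT.

\begin{theorem}[Two Additional Sellers; {\cite[Theorem~1.1]{CGJ26}}]\label{thm:main}
For all integers $m\ge n\ge1$ and all distributions $F_B\FSD F_S$ on $\R$,
\[
\STR(m,n+2)\ge\OPT(m,n).
\]
\end{theorem}

The distributions may have atoms and unbounded support. Our proof does not even use the assumption $\OPT(m,n)<\infty$ made in~\cite{CGJ26}. Changing one parameter in the proof also removes the condition $m\ge n$.

\begin{theorem}[Arbitrary Market Sizes]\label{thm:general}
For all integers $m,n\ge1$ and all distributions $F_B\FSD F_S$ on $\R$,
\[
\STR\bigl(m,\;n+\lceil n/m\rceil+1\bigr)\ge\OPT(m,n).
\]
Symmetrically, $\BTR$ with $\lceil m/n\rceil+1$ additional buyers has expected GFT at least $\OPT(m,n)$.
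\end{theorem}

Table~\ref{tab:bounds} places these bounds next to the earlier ones. We do not revisit the lower bounds of~\cite{CGJ26} or its results under approximate stochastic dominance.

\begin{table}[ht]
\centering
\small
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Recruited Side} & \textbf{Earlier Bound} & \textbf{This Paper}\\
\midrule
Sellers (smaller) & $2$~\cite{CGJ26} & $2$, new proof (Thm.~\ref{thm:main})\\
Buyers (larger) & $n(m+4\sqrt m)$, and $4\sqrt m$ if $n=1$~\cite{BGG20} & $\lceil m/n\rceil+1$ (Thm.~\ref{thm:general})\\
\bottomrule
\end{tabular}
\caption{Numbers of recruits that suffice when $m\ge n$ and $F_B\FSD F_S$. In the second row, the earlier bound remains the better one when $n=1$ and $m$ is large.}
\label{tab:bounds}
\end{table}

\subsection{Proof Overview}

The proof in~\cite[Section~3 and Appendix~A]{CGJ26}, the only earlier one we know, compares the two markets directly. It splits the GFT by rank and by price threshold, and computes the gain from recruitment and the loss from trade reduction as binomial expressions. It then bounds their difference by an integral against a Beta density, and passes from $m=n$ to $m\ge n$ by a likelihood-ratio argument.

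We avoid all of these steps by comparing both markets with a third, which has $m+1$ buyers and $n+1$ sellers. Fix an efficient matching and a market-clearing price there.

\paragraph{Converting a buyer (Subsection~\ref{sec:convert}).}
Turn a random buyer into a seller. This produces the $(m,n+2)$ market, and stochastic dominance lets us take her new cost to be at most her old value. If she was matched, her former partner is now a spare seller willing to sell at the clearing price. If she was unmatched, she is such a spare seller herself. With a spare seller, $\STR$ does at least as well as the surviving pairs, and each pair survives with probability $\frac m{m+1}$.

\paragraph{Deleting traders (Subsection~\ref{sec:delete}).}
Instead, delete a random buyer and a random seller. This produces the $(m,n)$ market. The clearing price splits the first-best GFT into individual surpluses, and the remaining traders cannot generate more than the sum of their own surpluses. Since $m\ge n$, each trader remains with probability at most $\frac m{m+1}$.

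\subsection{Related Work}

\paragraph{Recruitment in two-sided markets.}
The statement of Theorem~\ref{thm:main} is due to~\cite{CGJ26}. Coupling markets by drawing values or quantiles first and assigning roles afterwards is an idea used in~\cite{BGG20,CLMZ24}, and our conversion step is a coupling of this kind. The principle that trade reduction gives up only the last efficient pair goes back to~\cite{McAfee92}. What we add is the intermediate quantity $\frac m{m+1}\OPT(m+1,n+1)$ and its comparison with $\STR$.

\paragraph{Prices and subsampling.}
The deletion step combines two standard ideas. Bounding the GFT of a coalition by its members' surpluses at a competitive price is the argument that places competitive outcomes in the core of the assignment game~\cite{SS71}. Comparing expected optima at different sample sizes by leaving out a sample is familiar from stochastic programming~\cite{MMW99}. We prove everything that we use.

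\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper} and Theorem~\ref{thm:general} in Section~\ref{sec:extension}.

\section{Model and Preliminaries}\label{sec:prelim}

The \emph{$(m,k)$ market} has $m\ge1$ unit-demand buyers with values $\bb\sim F_B^m$ and, independently, $k\ge1$ unit-supply sellers with costs $\bs\sim F_S^k$. The \emph{gain} of a buyer--seller pair is the value minus the cost. The GFT of a set of disjoint pairs is the sum of their gains. We sort values as $b^{(1)}\ge\dots\ge b^{(m)}$ and costs as $s^{(1)}\le\dots\le s^{(k)}$, breaking ties by index, and we put $s^{(k+1)}=+\infty$.

\begin{definition}[Stochastic Dominance]\label{def:fsd}
We write $F_B\FSD F_S$ if $F_B(x)\le F_S(x)$ for all $x\in\R$. In that case the quantile functions $F^{-1}(u)=\inf\{x:F(x)\ge u\}$ satisfy $F_S^{-1}(u)\le F_B^{-1}(u)$ for all $u\in(0,1)$.
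\end{definition}

\begin{definition}[First Best]
Let $r$ be the number of indices $i\le\min(m,k)$ with $b^{(i)}\ge s^{(i)}$. The \emph{efficient matching} consists of the pairs $(b^{(i)},s^{(i)})$ with $i\le r$, and the traders in these pairs are called \emph{matched}. Its GFT is $\OPT(\bb,\bs)$, whose expectation is $\OPT(m,k)$.
\end{definition}

\begin{definition}[Seller Trade Reduction]
If $r\ge1$ and $b^{(r)}<s^{(r+1)}$, then $\STR$ trades the first $r-1$ pairs of the efficient matching. Otherwise it trades all $r$ pairs. Its GFT is $\STR(\bb,\bs)$, whose expectation is $\STR(m,k)$.
\end{definition}

With suitable payments, which play no role here, $\STR$ is truthful, individually rational, and weakly budget-balanced~\cite{BGG20}. We only take expectations of non-negative quantities, so all inequalities between expectations are valid in $[0,\infty]$.

We need two elementary facts about a fixed profile $(\bb,\bs)$. Write $z^+=\max(z,0)$.

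\begin{lemma}[Clearing Price]\label{lem:price}
There is a price $p\in\R$ such that all matched sellers and unmatched buyers are at or below $p$, and all matched buyers and unmatched sellers are at or above $p$. For this price,
\begin{equation}\label{eq:surplus}
\OPT(\bb,\bs)=\sum_j(b_j-p)^++\sum_\ell(p-s_\ell)^+.
\end{equation}
\end{lemma}

\begin{proof}
By the sorting and the definition of $r$, each of $s^{(r)},b^{(r+1)}$ is at most each of $b^{(r)},s^{(r+1)}$, where we omit any trader who does not exist. Take $p$ between the two groups. On the right of~\eqref{eq:surplus}, each matched pair then contributes its gain and each unmatched trader contributes zero.
\end{proof}

\begin{lemma}[Spare Seller]\label{lem:spare}
Suppose that, for some $p\in\R$ and integer $q\ge0$, at least $q$ buyers are at or above $p$ and at least $q+1$ sellers are at or below $p$. Then $\STR(\bb,\bs)$ is at least the GFT of any $q$ disjoint pairs.
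\end{lemma}

\begin{proof}
Every pair traded by $\STR$ has non-negative gain, which settles $q=0$. For $q\ge1$ we have $b^{(q)}\ge p\ge s^{(q+1)}\ge s^{(q)}$. So $r\ge q$, and no pair is dropped if $r=q$. Hence $\STR$ trades at least the $q$ highest buyers and the $q$ cheapest sellers, and no $q$ disjoint pairs have larger GFT than these.
\end{proof}

\section{Upper Bound: Two Averaging Arguments}\label{sec:upper}

Both arguments start from the $(m+1,k)$ market. For Theorem~\ref{thm:main} we will take $k=n+1$.

\subsection{Converting a Buyer into a Seller}\label{sec:convert}

This is the only step that uses stochastic dominance.

\begin{lemma}\label{lem:convert}
If $m,k\ge1$ and $F_B\FSD F_S$, then
\[
\STR(m,k+1)\ge\frac m{m+1}\,\OPT(m+1,k).
\]
\end{lemma}

\begin{proof}
Draw $\bs\sim F_S^k$ and, independently, i.i.d.\ uniform $U_1,\dots,U_{m+1}\in(0,1)$. Set $b_j=F_B^{-1}(U_j)$ and $t_j=F_S^{-1}(U_j)$, so that $b_j\sim F_B$, $t_j\sim F_S$, and $t_j\le b_j$. Let $P_j$ be the profile obtained from $(\bb,\bs)$ by removing buyer $j$ and adding a seller of cost $t_j$. Since $t_j$ is independent of the other buyers and of $\bs$, each $P_j$ is distributed as the $(m,k+1)$ market.

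Fix a realization. Consider the efficient matching of $(\bb,\bs)$, with its $r$ pairs and clearing price $p$. Let $g_j$ be the gain of buyer $j$'s pair, or $0$ if she is unmatched. We claim that
\begin{equation}\label{eq:key}
\STR(P_j)\ge\OPT(\bb,\bs)-g_j.
\end{equation}
\begin{itemize}
\item If $j$ is matched, then $P_j$ still has $r-1$ buyers at or above $p$ and $r$ sellers at or below $p$. Apply Lemma~\ref{lem:spare} in $P_j$ to the other $r-1$ pairs.
\item If $j$ is unmatched, then $t_j\le b_j\le p$. So $P_j$ has $r$ buyers at or above $p$ and $r+1$ sellers at or below $p$. Apply Lemma~\ref{lem:spare} in $P_j$ to all $r$ pairs.
\end{itemize}
Since $\sum_jg_j=\OPT(\bb,\bs)$, summing~\eqref{eq:key} gives $\sum_{j=1}^{m+1}\STR(P_j)\ge m\,\OPT(\bb,\bs)$. Taking expectations gives $(m+1)\,\STR(m,k+1)\ge m\,\OPT(m+1,k)$.
\end{proof}

\subsection{Deleting Random Traders}\label{sec:delete}

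This step holds for arbitrary $F_B$ and $F_S$. It is the only one that restricts the market sizes.

\begin{lemma}\label{lem:delete}
If $m,n,k\ge1$ and $\frac nk\le\frac m{m+1}$, then
\[
\OPT(m,n)\le\frac m{m+1}\,\OPT(m+1,k).
\]
\end{lemma}

\begin{proof}
Draw $(\bb,\bs)$ from the $(m+1,k)$ market, and let $p$ be its clearing price. Independently of the profile, keep a uniformly random set $B$ of $m$ buyers and a uniformly random set $S$ of $n$ sellers. The resulting profile $(\bb_B,\bs_S)$ is distributed as the $(m,n)$ market. Every pair has gain $b_j-s_\ell\le(b_j-p)^++(p-s_\ell)^+$, so
\[
\OPT(\bb_B,\bs_S)\le\sum_{j\in B}(b_j-p)^++\sum_{\ell\in S}(p-s_\ell)^+.
\]
Averaging over $B$ and $S$ with $(\bb,\bs)$ fixed, and then using~\eqref{eq:surplus}, we get
\[
\E_{B,S}\bigl[\OPT(\bb_B,\bs_S)\bigr]\le\frac m{m+1}\sum_j(b_j-p)^++\frac nk\sum_\ell(p-s_\ell)^+\le\frac m{m+1}\,\OPT(\bb,\bs).
\]
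Now take the expectation over $(\bb,\bs)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $n\le m$, we have $\frac n{n+1}\le\frac m{m+1}$. Lemmas~\ref{lem:convert} and~\ref{lem:delete} with $k=n+1$ therefore give
\[
\STR(m,n+2)\ge\frac m{m+1}\,\OPT(m+1,n+1)\ge\OPT(m,n).\qedhere
\]
\end{proof}

\section{Extension to Arbitrary Market Sizes}\label{sec:extension}

When sellers outnumber buyers, we only need a larger $k$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $k=n+\lceil n/m\rceil$. Then $km\ge n(m+1)$, so Lemmas~\ref{lem:convert} and~\ref{lem:delete} give $\STR(m,k+1)\ge\OPT(m,n)$.

For $\BTR$ we use the reflection of~\cite[Proposition~A.1]{BGG20}: negate all values and costs, and exchange the roles of buyers and sellers. This preserves the gain of every pair and the dominance hypothesis, and $\BTR$ is $\STR$ run in the reflected market. The second statement is thus the first with $m$ and $n$ exchanged.
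\end{proof}

\end{document}
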